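\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{algorithm,algorithmic}
\usepackage{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\cVD}{\textsc{Cluster-VD}}
\newcommand{\Apx}{\textsc{Apx}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[A Simpler $2$-Approximation for CVD]{A Simpler $2$-Approximation Algorithm for the\\ Cluster Vertex Deletion Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aprile, Drescher, Fiorini and Huynh proved that weighted cluster vertex deletion has a deterministic $2$-approximation algorithm. We give a short, self-contained proof of their theorem, with the same running time. The core of their proof constructs a local cost function from the structure of chordal $2P_3$-free graphs. We replace that construction by one elementary step, which compares the cost of the neighbors of a minimum-degree vertex with the cost of its non-neighbors.
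\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Call a graph a \emph{cluster graph} if all its components are complete. Equivalently, it has no induced $P_3$, where $P_3$ is the path on three vertices. A \emph{hitting set} of a graph $G$ is a set $X$ of vertices that meets every induced $P_3$, so that $G-X$ is a cluster graph. In the \emph{cluster vertex deletion} problem (\cVD), we are given $G$ and costs $c:V(G)\to\Q_{\geqslant 0}$, and we seek a hitting set $X$ minimizing $c(X):=\sum_{u\in X}c(u)$. The minimum is written $\OPT(G,c)$.

An approximation factor of $3$ is immediate. You, Wang and Cao~\cite{YWC} obtained $5/2$ for unit costs. Fiorini, Joret and Schaudt obtained $7/3$~\cite{FJS16} and then $9/4$~\cite{FJS20} for arbitrary costs, and conjectured that $2$ is possible. Aprile, Drescher, Fiorini and Huynh~\cite{ADFH} proved the conjecture. Since \textsc{Vertex Cover} reduces to \cVD{}, a smaller constant is UGC-hard to achieve~\cite{KR}.

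\subsection{Our contribution}

We give a simpler proof of the main theorem of~\cite{ADFH}. No outside result is used.

\begin{theorem}[\cite{ADFH}]\label{thm:main}
\cVD{} has a deterministic polynomial-time $2$-approximation algorithm. On $n$-vertex graphs it performs $O(n^4)$ arithmetic operations.
\end{theorem}

We write $N(u)$ for the set of neighbors of $u$, and $N[u]:=N(u)\cup\{u\}$. Distinct vertices $u,u'$ are \emph{twins} if $N[u]=N[u']$, and a graph without twins is \emph{twin-free}. The \emph{twin classes} of a graph are the maximal sets of vertices with equal closed neighborhoods.

Algorithm~\ref{algo} is the local ratio algorithm of~\cite{FJS20,ADFH}, up to a small change that spares us from keeping the solution minimal. See~\cite{BBFR} for the local ratio technique in general. The difficulty lies in Step~\ref{step:h}, which needs the following result.

\begin{theorem}\label{thm:local}
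Given a twin-free graph $G$ and a vertex $v_0$, one can find in polynomial time a nonzero function $h:V(G)\to\Z_{\geqslant 0}$ such that
\begin{enumerate}[(i)]
\item $h(V(G))\leqslant 2\OPT(G,h)$, or
\item $h(V(G))\leqslant 2\OPT(G,h)+1$ and $h$ is positive on $N[v_0]$.
\end{enumerate}
\end{theorem}

These alternatives are called \emph{strongly} and \emph{centrally} $2$-good in~\cite{ADFH}. Either one gives
\begin{equation}\label{eq:good}
h(X)\leqslant 2\OPT(G,h)\quad\text{for every $X\subseteq V(G)$ with $N[v_0]\not\subseteq X$.}
\end{equation}

\begin{algorithm}
\caption{$\Apx(G,c)$}\label{algo}
\begin{algorithmic}[1]
\IF{$V(G)=\varnothing$}
  \STATE return $\varnothing$
\ELSIF{$c(u)=0$ for some vertex $u$}
  \STATE return $\Apx(G-u,c)\cup\{u\}$ \label{step:zero}
\ELSIF{$G$ has twins $u,u'$}
  \STATE obtain $c'$ on $G-u'$ from $c$ by adding $c(u')$ to the cost of $u$
  \STATE $X\leftarrow\Apx(G-u',c')$
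  \STATE return $X\cup\{u'\}$ if $u\in X$, and $X$ otherwise \label{step:twins}
\ELSE
  \STATE pick a vertex $v_0$ and compute $h$ as in Theorem~\ref{thm:local} \label{step:h}
  \STATE $\lambda\leftarrow\min\{c(u)/h(u): h(u)>0\}$
  \STATE $X\leftarrow\Apx(G,c-\lambda h)$
  \STATE return $X\setminus\{v_0\}$ if $N[v_0]\subseteq X$, and $X$ otherwise \label{step:ratio}
\ENDIF
\end{algorithmic}
\end{algorithm}

\subsection{Comparison to previous works}

The only earlier proof of Theorem~\ref{thm:main} that we know is that of~\cite{ADFH}, and Theorem~\ref{thm:local} corresponds to Theorem~2 there. That proof reduces to the case where $v_0$ is \emph{apex}, meaning adjacent to all other vertices. It treats this case in four stages.
\begin{enumerate}[(a)]
\item Special cost functions dispose of all holes and of $2P_3$ (two disjoint copies of $P_3$ with no edge between them) in the neighborhood of $v_0$.
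\item A clique tree argument, due to Lokshtanov, gives a clique that is a hitting set of this neighborhood.
\item The adjacency matrices between this clique and the remaining clusters are put in staircase form. This yields a cover by stable sets in which the union of any two sets contains an induced $P_3$.
\item The cost of $v_0$ is fitted between two bounds involving the weighted clique number.
\end{enumerate}
We keep only the holes of length $4$ and $5$ from stage~(a). The rest of these four stages is replaced by Lemma~\ref{lem:apex}, which is the new ingredient. In particular, chordal graphs, clique trees and $2P_3$ play no role here.

The other ingredients come from earlier work, and we reprove them. Lemma~\ref{lem:hole} consists of the two smallest cases of~\cite[Lemma~3]{ADFH}. Lemma~\ref{lem:twins} is the twin argument of~\cite[Lemma~3]{FJS20} and~\cite[Lemma~8]{ADFH}. The latter paper applies it to vertices at distance~$2$ from $v_0$. We apply it to the neighbors of $v_0$ as well, so that a single induction covers the whole graph. Finally, the idea of raising costs along a stable set and compensating at $v_0$, which we use in Lemma~\ref{lem:apex}, appears in~\cite[Lemma~7]{ADFH}.

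\subsection{Other related works}

Two questions raised in~\cite{ADFH} have recently been answered. Cao and Li~\cite{CL} solve \cVD{} in polynomial time on chordal graphs. Modak and Saurabh~\cite{MS} give a deterministic $2$-approximation algorithm for feedback vertex set in tournaments, by a method different from the one used here.

\subsection{Overview of the proof}

We aim for a cost function that is positive on $N[v_0]$, has total cost $2m+1$, and gives every hitting set cost at least $m$. Delete a vertex $v$, keep one vertex of each resulting twin class, and apply induction. The cost function lifts back to $G$, but it may vanish at $v$. By deleting the non-neighbors of $v_0$ first, we ensure that this matters only when $v_0$ is apex, and then we may choose $v$ of minimum degree.

As the total cost is odd, either the neighbors or the non-neighbors of $v$ have cost at least $m+1$. Thus a hitting set containing that side has one unit to spare. This unit lets us give $v$ a positive cost, unless we run into a hole of length $4$ or $5$.

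Section~\ref{sec:finding} proves Theorem~\ref{thm:local}. Section~\ref{sec:analysis} bounds the running time and derives Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} contains closing remarks.

\section{Finding $2$-good cost functions}\label{sec:finding}

A function $h:V(G)\to\Z_{\geqslant0}$ is \emph{balanced} if, for some integer $m$,
\[
h(V(G))=2m+1\qquad\text{and}\qquad h(X)\geqslant m\ \text{ for every hitting set $X$ of $G$.}
\]
A balanced function that is positive on $N[v_0]$ satisfies Theorem~\ref{thm:local}(ii). We write $\chi^S$ for the indicator function of a set $S$, and $\chi^u:=\chi^{\{u\}}$.

\subsection{Short holes in the neighborhood}

A \emph{short hole} is an induced cycle of length $4$ or $5$.

\begin{lemma}\label{lem:hole}
If $C\subseteq N(v_0)$ is the vertex set of a short hole, then $\chi^C$ or $\chi^C+\chi^{v_0}$ satisfies Theorem~\ref{thm:local}(i).
\end{lemma}

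\begin{proof}
Every hitting set contains at least two vertices of $C$, which settles the case $|C|=4$. Let $|C|=5$. A hitting set that avoids $v_0$ leaves only a clique of $C$, and so contains at least three vertices of $C$. Hence every hitting set contains at least three of the six vertices of $C\cup\{v_0\}$.
\end{proof}

\subsection{When $v_0$ is apex}

\begin{lemma}\label{lem:apex}
Let $G$ be a twin-free graph with an apex vertex $v_0$, and let $v\neq v_0$ be a vertex of minimum degree. Given a balanced function $h$ with $h(v)=0$, one can find a short hole in $G-v_0$ or a balanced function $h^+\geqslant h$ with $h^+(v)=1$.
\end{lemma}

\begin{proof}
Write $h(V(G))=2m+1$ and let $U:=V(G)\setminus N[v]$. Since $h(v)=0$, one of the sets $U$ and $N(v)$ has cost at least $m+1$.

\smallskip\noindent
\emph{Case 1: $h(U)\geqslant m+1$.} Let
\[
h^+:=h+\chi^v+\chi^{v_0},
\]
which has total cost $2(m+1)+1$. Let $X$ be a hitting set. If $X$ contains $v$ or $v_0$, then $h^+(X)\geqslant m+1$. Otherwise $X\supseteq U$, because $vv_0u$ is an induced $P_3$ for each $u\in U$. Again $h^+(X)\geqslant m+1$.

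\smallskip\noindent
\emph{Case 2: $h(N(v))\geqslant m+1$.} Every $a\in N(v)$ has a neighbor in $U$. Otherwise $N[a]\subseteq N[v]$, and since $v$ has minimum degree, $a$ and $v$ would be twins. So we can choose an inclusionwise minimal set $W\subseteq U$ in which every vertex of $N(v)$ has a neighbor. Let $k:=|W|$, and note that $k\geqslant1$ since $v_0\in N(v)$.

Suppose that $W$ contains an edge $ww'$. By minimality, there are $a,a'\in N(v)$ whose only neighbors in $W$ are $w$ and $w'$, respectively. If $a$ and $a'$ are adjacent then $aww'a'$ is a short hole, and if not then $vaww'a'$ is one. The hole avoids $v_0$, because $v_0$ is apex.

We may therefore assume that $W$ is stable, and then so is $S:=W\cup\{v\}$. Let
\[
h^+:=h+\chi^S+(k-1)\chi^{v_0},
\]
which has total cost $2(m+k)+1$. We check that $h^+(X)\geqslant m+k$ for every hitting set $X$.
\begin{itemize}
\item Let $v_0\notin X$. Any two vertices of $S$ form an induced $P_3$ with $v_0$, so $|X\cap S|\geqslant k$ and $h^+(X)\geqslant m+k$.
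\item Let $v_0\in X$ and $X\cap S\neq\varnothing$. Then $h^+(X)\geqslant m+1+(k-1)$.
\item Let $v_0\in X$ and $X\cap S=\varnothing$. Each $a\in N(v)$ lies on an induced path $vaw$ with $w\in W$, so $X\supseteq N(v)$ and $h^+(X)\geqslant(m+1)+(k-1)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Handling twins}

\begin{lemma}\label{lem:twins}
Let $v$ be a vertex of a twin-free graph $G$. Obtain $G'$ from $G-v$ by keeping one representative of each twin class of $G-v$, and let $R$ be the set of vertices of $G-v$ that are not kept. Then $G'$ is twin-free.

Moreover, let $h'$ be balanced on $G'$. Define $h$ by giving each vertex of $G-v$ the $h'$-cost of its representative, and setting $h(v):=h(R)$. Then $h$ is balanced on $G$.
\end{lemma}

\begin{proof}
Adjacency in $G-v$ depends only on the classes of the two vertices. So twins of $G'$ would be twins of $G-v$, and hence $G'$ is twin-free. For the same reason, every set $T$ consisting of one vertex from each class induces a copy of $G'$ with the same costs. The vertices of $G-v$ outside $T$ have total cost $h(R)=h(v)$.

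Write $h'(V(G'))=2m+1$, so that $h(V(G))=2(m+h(v))+1$. Let $X$ be a hitting set of $G$. We claim that $h(X\setminus T)\geqslant h(v)$ for some choice of $T$. If $v\in X$, any choice works. Suppose that $v\notin X$. Two vertices of the same class are adjacent, and $v$ is adjacent to exactly one of them because $G$ is twin-free. So they form an induced $P_3$ with $v$. Thus $X$ misses at most one vertex of each class, and we can choose $T$ so that $X$ contains all vertices of $G-v$ outside $T$. This proves the claim.

Since $X\cap T$ is a hitting set of $G[T]$, it has cost at least $m$. Therefore $h(X)\geqslant m+h(v)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}\label{sec:proof}

By Lemma~\ref{lem:hole}, it suffices to find a short hole in $G[N(v_0)]$ or a balanced function that is positive on $N[v_0]$. We do so by induction on $|V(G)|$. If $v_0$ is the only vertex, take $\chi^{v_0}$.

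Otherwise, choose a vertex $v\neq v_0$ as follows. If $v_0$ is not apex, take $v\notin N[v_0]$. If $v_0$ is apex, take $v$ of minimum degree in $G$. Form the twin-free graph $G'$ of Lemma~\ref{lem:twins}, with $v_0$ representing its class, and apply induction to $G'$ and $v_0$. If this yields a short hole we are done, since $G'$ is an induced subgraph of $G$.

If it yields a balanced function $h'$, lift $h'$ to a balanced function $h$ on $G$ by Lemma~\ref{lem:twins}. The representative of a vertex of $N[v_0]\setminus\{v\}$ also lies in $N[v_0]$, so $h$ is positive on $N[v_0]\setminus\{v\}$. We are done if $v\notin N[v_0]$ or $h(v)>0$. In the remaining case $v_0$ is apex, $v$ has minimum degree and $h(v)=0$, so Lemma~\ref{lem:apex} finishes the induction.

The construction takes polynomial time, as Lemma~\ref{lem:time} below makes precise.\qed

\section{Running-time Analysis}\label{sec:analysis}

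Graphs are represented by adjacency matrices.

\begin{lemma}\label{lem:time}
On an $n$-vertex graph, the construction of Section~\ref{sec:proof} takes $O(n^3)$ arithmetic operations, and the values of $h$ have $O(n)$ bits.
\end{lemma}

\begin{proof}
The induction has at most $n$ levels, and we show that each takes $O(n^2)$ operations. Twin classes are found by radix sorting the indicator vectors of the closed neighborhoods. To find $W$ in Lemma~\ref{lem:apex}, start with $W=U$ and record how many neighbors each vertex of $N(v)$ has in $W$. Scan $W$ once, discarding a vertex whenever all these counts would remain positive. The other steps are immediate. No separate search for holes is needed, since an edge in $W$ exhibits one.

Each class in Lemma~\ref{lem:twins} has at most two vertices, as $v$ is adjacent to exactly one of any two. So that lemma at most triples the total cost, while Lemma~\ref{lem:apex} adds at most $2n$ to it. This gives the bound on the number of bits.
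\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the last branch of Algorithm~\ref{algo}, the function $c-\lambda h$ is nonnegative and vanishes somewhere, so the next call deletes a vertex. Hence there are at most $2n+1$ calls, and $O(n^4)$ operations in all by Lemma~\ref{lem:time}. No cost ever exceeds the initial total cost, and each subtraction of $\lambda h$ multiplies a common denominator of the costs by one value of $h$. So all numbers have polynomial size.

We show by induction on the number of calls that the output $Y$ is a hitting set with $c(Y)\leqslant2\OPT(G,c)$. This is clear for the empty graph. It is also clear at Step~\ref{step:zero}, because $\OPT(G-u,c)\leqslant\OPT(G,c)$.

At Step~\ref{step:twins}, the set $Y$ is a hitting set, since adding a twin of a vertex to a cluster graph gives a cluster graph. As $c(Y)=c'(X)$, it remains to see that $\OPT(G-u',c')\leqslant\OPT(G,c)$. Let $Z$ be a hitting set of $G$. If $Z$ contains both twins, put $Z':=Z\setminus\{u'\}$, and otherwise put $Z':=Z\setminus\{u,u'\}$. Since $u$ and $u'$ are interchangeable, $Z'$ is a hitting set of $G-u'$, and $c'(Z')\leqslant c(Z)$.

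At Step~\ref{step:ratio}, the vertex $v_0$ is removed from $X$ only if it is then isolated in $G-Y$. So $Y$ is a hitting set, $Y\subseteq X$ and $N[v_0]\not\subseteq Y$. Put $c':=c-\lambda h$. By induction and~\eqref{eq:good},
\[
c(Y)\leqslant c'(X)+\lambda h(Y)\leqslant2\OPT(G,c')+2\lambda\OPT(G,h)\leqslant2\OPT(G,c).
\]
The last inequality follows by evaluating $c'$ and $h$ on an optimal hitting set for~$c$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

In~\cite[Theorem~2]{ADFH}, the cost function is supported on the subgraph $H$ induced by the vertices within distance $2$ of $v_0$. The algorithm does not need this property, but it also follows from Theorem~\ref{thm:local}. A twin in $H$ of a vertex of $N[v_0]$ would itself lie in $N[v_0]$, and the two would be twins in $G$. So keeping one vertex from each twin class of $H$ gives a twin-free graph containing $N[v_0]$. Apply Theorem~\ref{thm:local} to this graph and extend the result by zero.

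Alternative~(i) of Theorem~\ref{thm:local} is used at a single point, when the set $W$ in Lemma~\ref{lem:apex} fails to be stable. We leave open whether a function satisfying alternative~(ii) can always be computed in polynomial time.

\end{document}
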